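\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}

\title{On the Uncomputability of the Kaspi/Heegard-Berger Problem\\ and of Its Successive Refinement}
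\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite-alphabet memoryless source that one encoder describes to two decoders, each of which has non-causal side information of its own. Two versions of this problem have remained open. One is two-stage successive refinement with degraded side information, for which Maor and Merhav gave inner and outer bounds. The other is the single-stage problem of Heegard and Berger with non-degraded side information. It is shown that neither version has a computable solution: deciding whether given rates are achievable, or remain unachievable after one more bit per symbol is allowed, is as hard as the halting problem. This holds even if the source is a uniform string of bits, the side information consists of some of these bits, and all distortion levels are zero. Hence, no single-letter or finite-letter formula with computable cardinality bounds describes either problem. On the positive side, the Maor-Merhav inner bound is shown to be tight whenever the weaker decoder must finally reproduce an arbitrary function of the source, with no restriction on the other three distortion measures. Finally, an eight-letter source shows explicitly that neither of the two bounds is tight in general.
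\end{abstract}

\section{Introduction}

We study lossy source coding for two decoders whose side information (SI) is not known to the encoder. Heegard and Berger \cite{HB} and Kaspi \cite{Kaspi} introduced this extension of the Wyner-Ziv problem, and the rate-distortion function for degraded SI was found in \cite{HB}. For non-degraded SI, matching bounds are known only for special classes of sources, e.g., \cite{Watanabe,TOW}. Finding a computable expression for the general case has been open since 1985 (see \cite{TCG,TOW}).

A similar difficulty arises with degraded SI when the description is sent in stages. If later stages serve decoders with better SI, the rate region is known \cite{SM,TD07}. Tian and Diggavi \cite{TD08} considered the reverse order. They gave inner and outer bounds, which meet when one reconstruction is lossless, when the decoders reproduce two functions of the source one of which determines the other, and in the quadratic Gaussian case.

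Maor and Merhav \cite{MM} treated the general two-stage problem, in which both decoders reconstruct at both stages. They solved it for causal SI. For non-causal degraded SI, they gave inner and outer bounds that extend those of \cite{TD08} and coincide in certain special cases. Later work supplied achievable regions for more general networks \cite{TCG,Akyol}, and converses for deterministic distortion measures under conditionally-less-noisy assumptions \cite{TOW}. To the best of our knowledge, it was not known whether either bound of \cite{MM} is tight in general.

In this work, we show that the gap cannot be closed by these bounds or by any other computable ones. Specifically, we reduce the halting problem to approximating the region of \cite{MM} within one bit. The same construction shows that the Heegard-Berger rate-distortion function for two decoders with non-degraded SI is uncomputable. We also determine the two-stage region for a new class of distortion measures, and give a small example in which each bound of \cite{MM} fails.

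Two lines of earlier work are related. First, specific single-letter regions have recently been shown to be suboptimal, among them Marton's region \cite{HLL} and the Zhang-Berger region \cite{BCL}. Such results leave room for a better formula. Second, undecidability is known for the exact solvability of network coding problems \cite{Li22}, where the network is part of the input, and for the capacity of channels with memory \cite{EPG}. Here the network is fixed, the source is memoryless, and even approximation is impossible. Our source of undecidability is the theorem of Bowen, Chapman, Lubotzky and Vidick on tests for permutations \cite{BCLV,BCV}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY}. The contribution of this paper is a source for which every nearly optimal code, linear or not, yields permutations that nearly pass a given test.

The paper is organized as follows. Section \ref{sec:not} collects notation and the results that we quote. Section \ref{sec:sys} defines the problems, and Section \ref{sec:main} states the results. The proofs for the general case and for the special cases appear in Sections \ref{sec:gen} and \ref{sec:spec}, respectively.

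\section{Notation Conventions and Preliminaries}\label{sec:not}

All random variables (RVs) take finitely many values, and $\log$ is to the base 2. Boldface letters denote $N$-vectors, whose coordinates $i\in[N]=\{1,\ldots,N\}$ are called \emph{sites}. We write $X_i^j=(X_i,\ldots,X_j)$ and $X^j=X_1^j$, and $X^{N\setminus i}$ is $\bX$ without its $i$-th coordinate. A Markov chain is denoted by $X\div Z\div Y$. The fraction of sites at which two $N$-vectors differ is denoted by $\dist(\cdot,\cdot)$.

We use three elementary inequalities. The third concerns conditionally independent copies, a device familiar from \cite{ZY}.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $Z$ is a uniform string of bits and $\mathcal I$ is a set of positions determined by $G$, then $H(Z_{\mathcal I}|G)\ge \E|\mathcal I|-I(Z;G)$.
\item[(b)] If $T$ takes values in a set of size $2^k$, and $\mathcal L$ is a list of at most $2^{k'}$ values determined by $G$, where $k'<k$, then $\Pr\{T\in\mathcal L\}\le (k-H(T|G)+1)/(k-k')$.
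\item[(c)] If $C^{(1)},\ldots,C^{(t)}$ are drawn independently from the conditional law of $C$ given $(\Phi,G)$, then $I(\Phi;C^{(1)},\ldots,C^{(t)}|G)\le t\,I(\Phi;C|G)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from $H(Z|G)\le H(Z_{\mathcal I}|G)+\E|\mathcal I^c|$. Part (b) follows from $H(T|G)\le 1+pk'+(1-p)k$, where $p=\Pr\{T\in\mathcal L\}$. In (c), the joint entropy of the copies is at most $tH(C|G)$ given $G$, and equals $tH(C|\Phi,G)$ given $(\Phi,G)$.
\end{proof}

A \emph{permutation test} is a triplet $(\Sigma,\calK,\calA)$. Here $\Sigma$ is a finite set, $\calK$ is a finite set of non-empty words in the letters $\alpha^{\pm1}$, $\alpha\in\Sigma$, and $\calA$ is a non-empty family of subsets of $\calK$. An assignment $\sigma$ of a permutation of $[N]$ to each $\alpha\in\Sigma$ extends to words by composition. A site $i$ \emph{passes} under $\sigma$ if $\{w\in\calK:\sigma(w)i=i\}\in\calA$.

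\begin{Fact}[\cite{BCLV,BCV}]\label{fact:AL}
There is an algorithm that maps a Turing machine to a permutation test and a rational $\lambda>0$ with the following properties. If the machine halts, then for some $N$ and $\sigma$ all sites pass. If it does not halt, then for every $N$ and $\sigma$ at least $\lambda N$ sites fail.
\end{Fact}

This is the combination of Theorems 7.3 and 7.4 of \cite{BCLV} made in Section 7 there; Theorem 7.4 is proved in \cite{BCV}. A test in \cite{BCLV} is a distribution over finitely many challenges. Requiring a site to pass all challenges of positive probability gives the form above and preserves both properties. The non-emptiness conventions are harmless: the empty word can be deleted, and a test with $\calA=\emptyset$ can be replaced by $\calK=\{\alpha,\alpha^2\}$, $\calA=\{\{\alpha\}\}$, which no site passes.

\begin{Fact}[Friedgut, Kalai and Naor \cite{FKN}]\label{fact:FKN}
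There is an absolute constant $c_0$ with the following property. Let $f:\{0,1\}^k\to\{\pm1\}$, and let $\mathsf W(f)$ be the sum of its squared Fourier coefficients of degree one. Then, for some coordinate $t$ and some sign, $f(u)$ differs from $\pm(-1)^{u_t}$ on at most a fraction $c_0(1-\mathsf W(f))$ of the inputs.
\end{Fact}

\begin{Fact}[Marton \cite{Marton}]\label{fact:Marton}
If $\bU$ is i.i.d.\ and $G$ is any RV, then on an extended probability space there is a vector $\tilde\bU$, distributed as $\bU$ and independent of $G$, with $\E\dist(\bU,\tilde\bU)\le\sqrt{I(\bU;G)/N}$.
\end{Fact}

Fact \ref{fact:Marton} is the transportation inequality, applied for each value of $G$ and averaged by Jensen's inequality.

\section{System Description and Problem Definition}\label{sec:sys}

Let $\{(X_i,Y_i,Z_i)\}$ be i.i.d.\ with law $P_{XYZ}$. The encoder observes $\bX$, the Y-decoder observes $\bY$, and the Z-decoder observes $\bZ$. Reproduction alphabets are finite, and the distortion of a block is the average of the per-letter distortions.

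\begin{Definition}
A two-stage code consists of messages $M_1=f_1(\bX)\in\mathcal M_1$ and $M_2=f_2(\bX)\in\mathcal M_2$, and of four reproductions
\[
g_{y,1}(M_1,\bY),\quad g_{z,1}(M_1,\bZ),\quad g_{y,2}(M_1,M_2,\bY),\quad g_{z,2}(M_1,M_2,\bZ),
\]
judged by the distortion measures $d_{y,1},d_{z,1},d_{y,2},d_{z,2}$, respectively. Given $\bD=\{\Delta_{y,k},\Delta_{z,k}\}_{k=1}^2$, the region $\calR(\bD)$ consists of the pairs $(R_1,R_2)$ such that, for every $\epsilon>0$, some code has
\[
\log|\mathcal M_1|\le N(R_1+\epsilon),\qquad \log(|\mathcal M_1||\mathcal M_2|)\le N(R_2+\epsilon),
\]
and expected distortions within $\epsilon$ of meeting $\bD$.
\end{Definition}

As in \cite{MM}, $R_2$ is the cumulative rate.

\begin{Definition}
The Heegard-Berger function $R_{\rm HB}(\Delta_y,\Delta_z)$ is the smallest rate achievable, in the same sense, with one message $M=f(\bX)$ and two reproductions $g_y(M,\bY)$ and $g_z(M,\bZ)$.
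\end{Definition}

We next recall the bounds of \cite{MM}, which assume $X\div Z\div Y$. Consider RVs with
\begin{equation}\label{eq:markov}
(W_1,W_2,W_3,W_4,V)\div X\div Z\div Y
\end{equation}
such that the four distortion levels are met by functions of $(Y,W_1)$, $(Z,W_1,V,W_2)$, $(Y,W_1,V,W_3)$ and $(Z,W_1,V,W_2,W_3,W_4)$, respectively. Both bounds require
\begin{equation}\label{eq:R1}
R_1\ge I(X;W_1|Y)+I(X;V,W_2|W_1,Z).
\end{equation}
The inner bound $\calR^*(\bD)$ also requires $W_2\div(X,W_1,V)\div W_3$ and
\begin{equation}\label{eq:R2in}
R_2\ge I(X;W_1,V,W_3|Y)+I(X;W_2|W_1,V,Z)+I(X;W_4|W_1,V,W_2,W_3,Z).
\end{equation}
The outer bound $\calR^{**}(\bD)$ requires instead
\begin{equation}\label{eq:R2out}
R_2\ge I(X;W_1,V,W_3|Y)+I(X;W_2,W_4|W_1,V,W_3,Z).
\end{equation}
In both, the auxiliary alphabets are bounded by explicit functions of $|\calX|$. By \cite[Theorems 3 and 5]{MM}, $\calR^*(\bD)\subseteq\calR(\bD)\subseteq\calR^{**}(\bD)$.

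\section{Main Result}\label{sec:main}

\subsection{The General Case}

Call a problem \emph{elementary} if $X$ is a uniform string of bits, $Y$ and $Z$ are (possibly empty) substrings of $X$, and every distortion measure takes values in $\{0,1\}$ and assigns to each source letter at least one reproduction of zero distortion.

\begin{Theorem}\label{thm:SR}
There is an algorithm that maps a Turing machine to an elementary two-stage problem with constant $Y$, and to integers $\rho_1,\rho_2$, such that:
\begin{enumerate}
\item if the machine halts, then $(\rho_1,\rho_2)\in\calR(\mathbf 0)$;
\item if it does not halt, then $(\rho_1+1,\rho_2+1)\notin\calR(\mathbf 0)$.
\end{enumerate}
\end{Theorem}

Since $Y$ is constant, the SI is degraded. The construction has $d_{y,1}=d_{z,2}\equiv0$, so the theorem also applies to the SI-scalable problem of \cite{TD08}.

\begin{Theorem}\label{thm:HB}
There is an algorithm that maps a Turing machine to an elementary single-stage problem with independent $Y$ and $Z$, and to an integer $\rho$, such that $R_{\rm HB}(0,0)\le\rho$ if the machine halts, and $R_{\rm HB}(0,0)>\rho+1$ if it does not.
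\end{Theorem}

Thus, neither $\calR(\bD)$ nor $R_{\rm HB}$ has a computable characterization, which is the kind of solution sought in \cite{CK,TOW}. To make the consequence for formulas explicit, we use the following definition.

\begin{Definition}
A \emph{finite-letter region} is given by an algorithm that maps the (rational) data of a problem to finitely many systems of non-strict inequalities. Each system involves the rates and a probability distribution $p$ on a specified finite product set. Each inequality is a rational linear combination of the rates, of entropies of marginals of $p$, and of polynomials in $p$ with rational coefficients. The region is the set of rates for which some system has a solution $p$.
\end{Definition}

This covers Markov conditions, distortion constraints, decoding functions and time sharing. It allows any number of source letters and auxiliary RVs, provided that these numbers and the cardinalities are computable from the data.

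\begin{Corollary}\label{cor}
For every finite-letter outer bound to $\calR(\bD)$, valid for all degraded sources, there is an elementary problem for which the bound contains a pair $(R_1,R_2)$ with $(R_1+1,R_2+1)\notin\calR(\mathbf 0)$. In particular, $\calR(\bD)$ is not a finite-letter region. The same holds for the set of rates $R\ge R_{\rm HB}$.
\end{Corollary}

\begin{proof}
Suppose that a rational point lies outside a finite-letter region. By compactness, the largest violation in each system is bounded away from zero over all $p$. The functions involved have explicit moduli of continuity, so a search over finer and finer grids eventually certifies that the point is outside. If the claim were false, the bound would contain the pair $(\rho_1,\rho_2)$ of Theorem \ref{thm:SR} exactly when the machine halts. Non-halting would then be semi-decidable, which it is not. For $R_{\rm HB}$, use Theorem \ref{thm:HB}.
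\end{proof}

The alphabets in Theorems \ref{thm:SR} and \ref{thm:HB} grow with the machine. The theorems therefore do not exclude a formula for a fixed alphabet, and they do not exhibit a single source whose optimal rate is an uncomputable number. They are also consistent with characterizations that quantify over unbounded alphabets, such as \cite{Li21}.

The idea of the proof is as follows. The Z-decoder needs one half of certain data and knows the other half. The encoder can serve it by matching sites in pairs and sending sums of their data. The Y-decoder must answer random linear queries about the same data, and it is free to choose part of each query. A matched pair can be served by one answer instead of two, if each site uses its freedom to imitate the query of the other. The rate constraint forces the encoder to fix the matching essentially without looking at the queries. The matchings then play the role of the permutations in Fact \ref{fact:AL}.

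\subsection{Special Cases}

The freedom of the Y-decoder to choose among several correct reproductions is essential in Theorem \ref{thm:SR}. Without it, the two-stage problem has a single-letter solution.

\begin{Theorem}\label{thm:det}
Let $X\div Z\div Y$, and let $\varphi$ be any function on $\calX$. Suppose that $\Delta_{y,2}=0$, and that $d_{y,2}(x,\check x)=0$ if and only if $\check x=\varphi(x)$. Then, for arbitrary $d_{y,1},d_{z,1},d_{z,2}$ and arbitrary levels for them, $\calR(\bD)=\calR^*(\bD)$, and one may take $W_3=\varphi(X)$.
\end{Theorem}

The case $\varphi(x)=x$ appears in \cite[Theorem 7]{MM}. The case where the Z-decoder also reproduces a function, and one of the two functions determines the other, appears in \cite{TD08}. In those cases the outer bound is tight as well. The next result shows that this is not so in the generality of Theorem \ref{thm:det}.

Let $X=(B_0,B_1,S)$ consist of three uniform bits, and let $Y$ be constant. Let $Z$ equal $B=(B_0,B_1)$ or an erasure, each with probability $1/2$, independently of $X$. The Z-decoder must reproduce $B$ at the first stage, and $d_{y,1}=d_{z,2}\equiv0$. All distortion levels are zero. We consider two requirements for the Y-decoder at the second stage:
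\begin{enumerate}
\item[(I)] it must output $(0,B_0)$ if $S=0$, and $(1,B_1)$ if $S=1$;
\item[(II)] as in (I), but $(2,B_0\oplus B_1)$ is also accepted if $S=1$.
\end{enumerate}

\begin{Theorem}\label{thm:ex}
Under either requirement, $(1,R_2)\in\calR^*(\mathbf 0)$ implies $R_2\ge3$. Moreover:
\begin{enumerate}
\item under (I), $(1,5/2)\in\calR^{**}(\mathbf 0)\setminus\calR(\mathbf 0)$;
\item under (II), $(1,23/8)\in\calR(\mathbf 0)\setminus\calR^*(\mathbf 0)$.
\end{enumerate}
\end{Theorem}

Theorems \ref{thm:det} and \ref{thm:ex} do not depend on Facts \ref{fact:AL}--\ref{fact:Marton}.

\section{Proofs for the General Case}\label{sec:gen}

We first turn a permutation test into a problem about Boolean maps, and then turn that problem into a source.

\subsection{Wire Systems}

A \emph{wire system} consists of:
\begin{itemize}
\item a finite set $\Omega$ of \emph{wires}, with a subset $\Omega_0$ of \emph{inputs};
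\item a set $\calP\subseteq\{0,1\}^\Omega$ of \emph{legal} assignments, such that every assignment to $\Omega_0$ has a legal extension;
\item ordered pairs of wires $(a_\gamma,b_\gamma)$, $\gamma=1,\ldots,g$, called \emph{links}.
\end{itemize}
A \emph{strategy} of length $N$ is a map $F$ from arrays $u\in\{0,1\}^{\Omega_0\times[N]}$ to $\calP^N$. We write $F_a(u)\in\{0,1\}^N$ for its values on wire $a$, and $u_e\in\{0,1\}^N$ for the row of $u$ that belongs to the input $e$.

A strategy is \emph{perfect} if $F_e(u)=u_e$ for all inputs $e$, and if for each link $(a,b)$ there are a permutation $\pi$ of $[N]$ and bits $c_j$ such that
\begin{equation}\label{eq:perfect}
F_b(u)_j=F_a(u)_{\pi(j)}\oplus c_j\qquad\text{for all $u$ and $j$.}
\end{equation}
It is an \emph{$\epsilon$-strategy} if $\E\dist(F_e(u),u_e)\le\epsilon$ for all inputs $e$ and uniform $u$, and if
\begin{equation}\label{eq:lip}
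\E\dist(F_b(u),F_b(u'))\le\E\dist(F_a(u),F_a(u'))+\epsilon
\end{equation}
for each link $(a,b)$ and every coupling $(u,u')$ of two uniform arrays.

\begin{Lemma}\label{lem:wire}
There is an algorithm that maps a Turing machine to a wire system and a rational $\epsilon_0>0$. If the machine halts, the system has a perfect strategy. Otherwise, it has no $\epsilon_0$-strategy of any length.
\end{Lemma}

\begin{proof}
Let $(\Sigma,\calK,\calA)$ and $\lambda$ be given by Fact \ref{fact:AL}.

\medskip\noindent\emph{Construction.}
There is an input $e_\alpha$ for each $\alpha\in\Sigma$, and an input $e_w$ for each $w\in\calK$. For each $\alpha$, there is a wire $h_\alpha$ and a link $(h_\alpha,e_\alpha)$. For each $w\in\calK$, $\tau\in\{1,2,3\}$ and $0\le t\le|w|$, there is a wire $y_{w,\tau,t}$ and a link $(y_{w,\tau,t},e_w)$.

For each such $(w,\tau,t)$ with $t\ge1$, put
\[
(y,y')=\begin{cases}(y_{w,\tau,t-1},\,y_{w,\tau,t})&\text{if the $t$-th letter of $w$ is }\alpha,\\ (y_{w,\tau,t},\,y_{w,\tau,t-1})&\text{if it is }\alpha^{-1},\end{cases}
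\]
and add two new wires $p,p'$ and the link $(p,p')$. An assignment is legal if
\begin{equation}\label{eq:and}
p=e_\alpha\wedge y,\qquad p'=h_\alpha\wedge y'
\end{equation}
for all these pairs, and
\begin{equation}\label{eq:test}
\{w\in\calK:\ y_{w,\tau,|w|}=y_{w,\tau,0}\ \text{for }\tau=1,2,3\}\in\calA.
\end{equation}
Since $\calA$ and the words are non-empty, every assignment to the inputs has a legal extension.

\medskip\noindent\emph{The halting case.}
Let all sites pass under $\sigma$. For each $w$, color the sites with three colors so that $i$ and $\sigma(w)i$ have different colors whenever they are distinct. Let $\chi_{w,\tau}$ be the indicator of color $\tau$, and let $w_t$ be the prefix of $w$ of length $t$. Define
\[
F_{h_\alpha}(u)_j=u_{e_\alpha,\sigma(\alpha)j},\qquad
F_{y_{w,\tau,t}}(u)_j=u_{e_w,\sigma(w_t)j}\oplus\chi_{w,\tau}(\sigma(w_t)j).
\]
Copy the inputs, and define $p,p'$ by (\ref{eq:and}). Every link satisfies (\ref{eq:perfect}); for $(p,p')$ the permutation is $\sigma(\alpha)$.

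If $\sigma(w)j=j$, then $w$ belongs to the set in (\ref{eq:test}) at site $j$. Otherwise, $\chi_{w,\tau}(j)\oplus\chi_{w,\tau}(\sigma(w)j)$ takes both values as $\tau$ varies, so $w$ does not belong to it. Hence (\ref{eq:test}) holds, and $F$ is perfect.

\medskip\noindent\emph{The non-halting case.}
Let $F$ be an $\epsilon$-strategy. Below, the constants in $O(\epsilon)$ are computable from the test. Two maps are called \emph{close} if their expected distance on a uniform $u$ is $O(\epsilon)$. A \emph{signed permutation} of an input $e$ is a map $u\mapsto(u_{e,\pi(j)}\oplus c_j)_{j\in[N]}$, where $\pi$ is a permutation.

First, we claim that for a link $(y,e)$ with $e$ an input, $F_y$ is close to a signed permutation $\bar y$ of $e$. By (\ref{eq:lip}), every coupling satisfies
\begin{equation}\label{eq:expand}
\E\dist(F_y(u),F_y(u'))\ge\E\dist(u_e,u'_e)-3\epsilon.
\end{equation}
Let $u'$ be obtained by flipping each bit of $u$ independently with probability $3/4$, and put $f_j(u)=(-1)^{F_y(u)_j}$. Then
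\[
\E f_j(u)f_j(u')=\sum_{\mathcal I}\Big(-\frac12\Big)^{|\mathcal I|}\hat f_j(\mathcal I)^2\ge-\frac12+\frac38\big(1-\mathsf W(f_j)\big).
\]
By (\ref{eq:expand}), the average over $j$ of the left side is at most $-\frac12+6\epsilon$. So the average of $1-\mathsf W(f_j)$ is at most $16\epsilon$. By Fact \ref{fact:FKN}, $F_y$ is close to a map $u\mapsto(u_{k(j)}\oplus c_j)_j$, where $k(j)\in\Omega_0\times[N]$.

Now let $u'$ be obtained by flipping those bits of $u_e$ that lie outside the image of $k$. This does not change the map just found, so by (\ref{eq:expand}) there are only $O(\epsilon)N$ such bits. Changing $k$ at that many sites makes it a bijection onto $\{e\}\times[N]$, which proves the claim.

Second, let $\sigma(\alpha)$ be the permutation underlying $\bar h_\alpha$, and consider wires $y,y',p,p'$ as in (\ref{eq:and}). Both $\bar y$ and $\bar y'$ are signed permutations of the same input $e_w$, so $\bar y'_j=\bar y_{\pi(j)}\oplus c_j$ for some permutation $\pi$ and bits $c_j$. By legality, $F_p$ is close to $u_{e_\alpha}\wedge\bar y$, and $F_{p'}$ is close to $\bar h_\alpha\wedge\bar y'$.

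Let $u'$ be obtained by flipping $u_{e_\alpha,i}$ at every site $i$ with $\bar y(u)_i=0$. This operation is an involution, so $u'$ is uniform, and it leaves $u_{e_\alpha}\wedge\bar y$ unchanged. By (\ref{eq:lip}), it changes $\bar h_\alpha\wedge\bar y'$ at $O(\epsilon)N$ sites on average. Site $j$ changes exactly when
\[
\bar y_{\pi(j)}\oplus c_j=1\quad\text{and}\quad\bar y_{\sigma(\alpha)j}=0.
\]
This event has probability at least $1/4$ unless $\pi(j)=\sigma(\alpha)j$ and $c_j=0$. Hence $\bar y'_j=\bar y_{\sigma(\alpha)j}$, identically in $u$, for all but $O(\epsilon)N$ sites $j$. Composing along each word, we find that $F_{y_{w,\tau,|w|}}$ is close to the map
\begin{equation}\label{eq:ideal}
u\mapsto\big(\bar y_{w,\tau,0}(u)_{\sigma(w)j}\big)_{j\in[N]}.
\end{equation}

Third, let $j$ be a site that fails under $\sigma$. The inputs $e_w$ are independent. Thus, with probability at least $2^{-|\calK|}$, the bits of $\bar y_{w,1,0}$ at $j$ and at $\sigma(w)j$ differ for every $w$ that does not fix $j$. On this event, evaluate the set in (\ref{eq:test}) with the maps $\bar y_{w,\tau,0}$ and (\ref{eq:ideal}). The result is $\{w:\sigma(w)j=j\}$, which is not in $\calA$. Since $F$ is legal, it must then differ at site $j$ from one of these maps.

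The fraction of failing sites is therefore $2^{|\calK|}O(\epsilon)$. This is less than $\lambda$ when $\epsilon$ equals a computable $\epsilon_0>0$, contradicting Fact \ref{fact:AL}.
\end{proof}

\subsection{The Source and the Distortion Measures}

Fix the wire system and $\epsilon_0$ of Lemma \ref{lem:wire}, and let $m=|\Omega|$. Choose an integer $q$ such that
\begin{equation}\label{eq:q}
q\ge m+g+1,\qquad q\ge18\big(1+(g+2)\log q\big),\qquad m\sqrt{2/q}+\frac{g(4m+27)}{q}\le\epsilon_0 .
\end{equation}
For $\gamma=1,\ldots,g$, define
\[
\ell_\gamma=q^{g+1-\gamma},\qquad \kappa=q^{g+2},\qquad D_\gamma=q^{2g+2+\gamma},\qquad n_\gamma=D_\gamma/\ell_\gamma,
\]
and put $\Lambda_\gamma=\ell_1+\cdots+\ell_\gamma$, $\Lambda=\Lambda_g$ and $\eta=1/q$. We will use the relations
\begin{equation}\label{eq:scales}
q\le\Lambda\le2q^g,\quad \Lambda-\Lambda_\gamma\le\frac{2\ell_\gamma}{q},\quad
2\kappa\Lambda+\sum_{\nu<\gamma}D_\nu\le\frac{6D_\gamma}{q},\quad \log n_\gamma\le\frac{\ell_\gamma}{2}.
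\end{equation}

Let $\F_\gamma$ be the field with $2^{\ell_\gamma}$ elements. The source letter is $X=(B,S)$, and all of its components below are uniform and independent.

The part $B$ contains, for each link $\gamma$ and each $\beta\in\{0,1\}$, a \emph{left port} $(K_{\gamma,\beta},L_{\gamma,\beta})$ and a \emph{right port} $(K'_{\gamma,\beta},L'_{\gamma,\beta})$. The \emph{keys} $K,K'$ are vectors in $\F_\gamma^\kappa$. The \emph{data} $L,L'$ are polynomials over $\F_\gamma$ of degree less than $n_\gamma$, so each consists of $D_\gamma$ bits.

The part $S$ contains input bits $U\in\{0,1\}^{\Omega_0}$ and, for each $\gamma$, \emph{queries} $T_\gamma\in\F_\gamma^\kappa$ and $\Theta_\gamma\in\F_\gamma$.

The SI $Z$ consists of all left keys and all right data. The Z-decoder must reproduce $B$: its distortion is $0$ if it does, and $1$ otherwise. Let
\[
r=H(B|Z)=2\sum_\gamma(D_\gamma+\kappa\ell_\gamma).
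\]

The Y-decoder outputs a tuple $C$. It consists of a value of $S$, an assignment $A\in\calP$, and, for each $\gamma$, elements $\hat\Theta_\gamma,V_\gamma,V'_\gamma\in\F_\gamma$ and $\hat T_\gamma\in\F_\gamma^\kappa$. The tuple is \emph{valid} if its value of $S$ is correct, $A$ agrees with $U$ on the inputs, and for every $\gamma$,
\begin{align}
V_\gamma&=\langle T_\gamma,K_{\gamma,A(a_\gamma)}\rangle+L_{\gamma,A(a_\gamma)}(\hat\Theta_\gamma),\label{eq:left}\\
V'_\gamma&=\langle\hat T_\gamma,K'_{\gamma,A(b_\gamma)}\rangle+L'_{\gamma,A(b_\gamma)}(\Theta_\gamma),\label{eq:right}
\end{align}
where $\langle\cdot,\cdot\rangle$ is the standard bilinear form. The distortion is $0$ if $C$ is valid, and $1$ otherwise. Every source letter has a valid tuple. The ports that appear in (\ref{eq:left}) and (\ref{eq:right}) are called \emph{active}.

In the two-stage problem, $Y$ is constant, $B$ is required at the first stage, $C$ is required at the second stage, and $d_{y,1}=d_{z,2}\equiv0$. In the single-stage problem, $Y=S$.

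\subsection{Direct Part}

\begin{Lemma}\label{lem:direct}
If the wire system has a perfect strategy, then codes with no errors achieve $(r,\,r+H(S)+\Lambda)$ in the two-stage problem and $r+\Lambda$ in the single-stage problem.
\end{Lemma}

\begin{proof}
Let $F$ be perfect, of length $N$. For each link $\gamma$, take $\pi$ and $\{c_j\}$ from (\ref{eq:perfect}), and match the right port $\beta$ at site $j$ with the left port $\beta\oplus c_j$ at site $\pi(j)$. Let $M_0$ list the sums $K+K'$ and $L+L'$ over all matched pairs. It consists of $Nr$ bits, and $(M_0,\bZ)$ determines $\bB$.

Let $\bA=F(\bU)$. By (\ref{eq:perfect}), the active right port at site $j$ is matched with the active left port at site $i=\pi(j)$. Choose $\hat\Theta_{\gamma,i}=\Theta_{\gamma,j}$ and $\hat T_{\gamma,j}=T_{\gamma,i}$. For this pair of ports,
\[
V_{\gamma,i}+V'_{\gamma,j}=\langle T_{\gamma,i},K+K'\rangle+(L+L')(\Theta_{\gamma,j}),
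\]
which is determined by $(M_0,\bS)$. Hence $M_0$, $\bS$ and the $N\Lambda$ bits $\bV=\{V_{\gamma,i}\}$ determine a valid $\bC$. In the two-stage problem, send $M_0$ and then $(\bS,\bV)$. In the single-stage problem, send $(M_0,\bV)$.
\end{proof}

\subsection{Converse Part}

One lemma serves both problems.

\begin{Lemma}\label{lem:conv}
Let $M$ and $\bC$ be jointly distributed with $\bX=(\bB,\bS)$, where $C_i$ is valid for $X_i$ at every site with probability one. If
\begin{equation}\label{eq:hyp}
I(M;\bZ)\le N(\Lambda+\eta)\qquad\text{and}\qquad H(M|\bB)+H(\bC|M,\bS)\le N(\Lambda+\eta),
\end{equation}
then the wire system has an $\epsilon_0$-strategy.
\end{Lemma}

\begin{proof}
Recall that $\bS$ is a function of $\bC$ and is independent of $\bB$. Therefore
\begin{equation}\label{eq:budget}
I(\bS;M)+I(\bB;\bC|M)=I(\bS;M,\bB)+I(\bB;\bC|M,\bS)\le N(\Lambda+\eta),
\end{equation}
where the inequality uses $I(\bS;M,\bB)=I(\bS;M|\bB)\le H(M|\bB)$.

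Let $J=(\bA,\bTh,\hat\bTh)$, where $\bTh$ and $\hat\bTh$ include all links. This is a function of $\bC$, and $H(J)\le N(m+2\Lambda)$. Put
\[
G=(M,\bA),\qquad G^+=(M,J).
\]
Let $\bK_\gamma,\bL_\gamma,\bK'_\gamma,\bL'_\gamma$ denote the $N$-vectors of \emph{active} keys and data of link $\gamma$, and let $\Phi_\gamma=(\bK_\nu,\bL_\nu)_{\nu\le\gamma}$. All of these are functions of $(\bB,\bA)$.

\medskip\noindent\emph{Step 1: The left ports use up the whole budget (\ref{eq:budget}).}
We show that for every $\gamma$,
\begin{equation}\label{eq:step1}
I(\Phi_\gamma;\bC|G^+)\ge N(\Lambda_\gamma-\eta).
\end{equation}
Index the active left ports in $\Phi_\gamma$ by $p=(\nu,i)$, and write $\ell_p=\ell_\nu$. Then (\ref{eq:left}) reads $V_p=\langle T_p,K_p\rangle+O_p$, where the offset $O_p=L_p(\hat\Theta_p)$ is a function of $(\Phi_\gamma,G^+)$.

The keys $\{K_p\}$ are $N\kappa\Lambda_\gamma$ bits of $\bZ$, at positions determined by $G^+$. Also, $I(\bZ;G^+)\le N(3\Lambda+m+1)\le4N\Lambda$ by (\ref{eq:hyp}). Lemma \ref{lem:basic}(a) gives
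\begin{equation}\label{eq:keys}
H(\{K_p\}|G^+)\ge N\kappa\Lambda_\gamma-4N\Lambda.
\end{equation}
Let $\delta_p=\kappa\ell_p-H(T_p|\Phi_\gamma,G^+)$. The queries $T_p$ are independent and uniform, so
\begin{equation}\label{eq:def}
\sum_p(\delta_p+1)\le I(\bS;M,\bB)+H(J)+Ng\le N(3\Lambda+m+1+g)\le4N\Lambda.
\end{equation}

Draw $\kappa$ conditionally independent copies of $\bC$ given $(\Phi_\gamma,G^+)$. Together with $O_p$, they give $\kappa$ linear equations for $K_p$. Let $k_p$ be the corank of this system. It counts the copies of $T_p$ that lie in the span of the preceding copies. The first $t$ copies span at most $2^{t\ell_p}$ vectors, so Lemma \ref{lem:basic}(b) gives
\[
\ell_p\,\E k_p\le\sum_{t=0}^{\kappa-1}\frac{\delta_p+1}{\kappa-t}\le(\delta_p+1)(1+\ln\kappa).
\]
The offsets consist of at most $N\Lambda$ bits. Hence, by (\ref{eq:def}), the entropy of $\{K_p\}$ given $G^+$ and the copies is at most $N\Lambda+4N\Lambda(1+\ln\kappa)$. Combining this with (\ref{eq:keys}) and Lemma \ref{lem:basic}(c),
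\[
\kappa\,I(\Phi_\gamma;\bC|G^+)\ge N\kappa\Lambda_\gamma-9N\Lambda(1+\ln\kappa).
\]
By (\ref{eq:q}) and (\ref{eq:scales}), $9\Lambda(1+\ln\kappa)/\kappa\le18(1+\ln\kappa)/q^2\le\eta$. This proves (\ref{eq:step1}).

\medskip\noindent\emph{Step 2: The input bits are nearly independent of $(M,\bB)$.}
By (\ref{eq:step1}) with $\gamma=g$,
\[
I(\bB;\bC|M)=I(\bB;J|M)+I(\bB;\bC|G^+)\ge I(\bB;J|M)+N(\Lambda-\eta).
\]
Thus (\ref{eq:budget}) gives $I(\bS;M)+I(\bB;J|M)\le2N\eta$. The pair $(\bU,\bTh)$ is a function of $\bS$ and also a function of $J$. Therefore
\begin{equation}\label{eq:step2}
I(\bU,\bTh;M,\bB)\le2N\eta.
\end{equation}

\medskip\noindent\emph{Step 3: The active left data nearly determine the active right data.}
Fix $\gamma$, and write $\ell,n,D$ for $\ell_\gamma,n_\gamma,D_\gamma$. We show that
\begin{equation}\label{eq:step3}
H(\bL'_\gamma|M,\bA,\bL_\gamma)\le(2m+13)ND/q.
\end{equation}
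Let $\Psi=(G,\Phi_\gamma,\bK'_\gamma)$, which is a function of $(\bB,G)$. Since $\bA$ and $J$ are functions of $\bC$, we have $I(\bB;\bC|G)\le I(\bB;\bC|M)$ and $I(\Phi_\gamma;\bC|G)\ge I(\Phi_\gamma;\bC|G^+)$. By (\ref{eq:budget}), (\ref{eq:step1}) and (\ref{eq:scales}),
\begin{equation}\label{eq:small}
I(\bB;\bC|\Psi)\le I(\bB;\bC|G)-I(\Phi_\gamma;\bC|G)\le N(\Lambda-\Lambda_\gamma+2\eta)\le3N\ell/q.
\end{equation}

Let $\delta'_j=\ell-H(\Theta_{\gamma,j}|\bB,G)$. By (\ref{eq:step2}),
\[
\sum_j(\delta'_j+1)\le2N\eta+H(\bA)+N\le N(m+2).
\]
Draw $n$ conditionally independent copies of $\bC$ given $(\bB,G)$, or equivalently, given $(\bB,\Psi)$. They all have the same active ports. By (\ref{eq:right}), each copy, together with $\Psi$, reveals the value of the active right polynomial at site $j$ at that copy's point $\Theta_{\gamma,j}$.

By Lemma \ref{lem:basic}(b) and $\log n\le\ell/2$, a given copy of this point repeats an earlier one with probability at most $2(\delta'_j+1)/\ell$. A polynomial of degree less than $n$ that is known at $n-k$ distinct points has $2^{k\ell}$ possible values. Hence the entropy of $\bL'_\gamma$ given $\Psi$ and the copies is at most
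\[
2n\sum_j(\delta'_j+1)\le2(m+2)Nn\le2(m+2)ND/q.
\]
By Lemma \ref{lem:basic}(c) and (\ref{eq:small}), the copies carry at most $3ND/q$ bits of information about $\bB$ given $\Psi$. Thus
\[
H(\bL'_\gamma|\Psi)\le(2m+7)ND/q.
\]
Apart from $(M,\bA,\bL_\gamma)$, the RV $\Psi$ consists of keys and of data of earlier links. By (\ref{eq:scales}), these amount to at most $6ND/q$ bits. This proves (\ref{eq:step3}).

\medskip\noindent\emph{Step 4: Extracting a strategy.}
By (\ref{eq:step2}) and Fact \ref{fact:Marton}, there is a uniform $\tilde\bU$, independent of $(\bB,M)$, with $\E\dist(\bU,\tilde\bU)\le\sqrt{2\eta}$. For each possible value of $(\bB,M,\tilde\bU)$, draw one sample from the corresponding conditional law of $\bA$. Let $\omega$ be the table of these samples, independent of $(\bB,M,\tilde\bU)$, and let $\Xi=(\bB,M,\omega)$.

Each value $\xi$ of $\Xi$ defines a strategy $F^\xi$, by reading the table. The array $\tilde\bU$ is independent of $\Xi$, and $(\bB,M,\tilde\bU,F^\Xi(\tilde\bU))$ has the law of $(\bB,M,\tilde\bU,\bA)$.

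For an input $e$, let $\epsilon_e(\xi)=\E\dist(F^\xi_e(u),u_e)$ with $u$ uniform. Since $\bA$ agrees with $\bU$ on the inputs,
\begin{equation}\label{eq:einput}
\E\,\epsilon_e(\Xi)\le\sqrt{2/q}.
\end{equation}
For a link $\gamma$, let $\epsilon_\gamma(\xi)$ be the maximum, over all couplings $(u,u')$, of
\[
\E\dist\big(F^\xi_{b_\gamma}(u),F^\xi_{b_\gamma}(u')\big)-\E\dist\big(F^\xi_{a_\gamma}(u),F^\xi_{a_\gamma}(u')\big).
\]
The coupling $u'=u$ shows that $\epsilon_\gamma(\xi)\ge0$.

Fix $\gamma$. Given $\Xi=\xi$, draw $(u,u')$ from a maximizing coupling, and set $\bA^1=F^\xi(u)$ and $\bA^2=F^\xi(u')$. Each of $(\bB,M,\bA^1)$ and $(\bB,M,\bA^2)$ has the law of $(\bB,M,\bA)$, so (\ref{eq:step3}) applies to both. Let $\mathcal L$ and $\mathcal L'$ be the left and right data of link $\gamma$ that are active under at least one of $\bA^1,\bA^2$. They consist of $ND(1+\theta_a)$ and $ND(1+\theta_b)$ bits, respectively, where $\theta_a$ and $\theta_b$ are the distances between $\bA^1$ and $\bA^2$ on the wires $a_\gamma$ and $b_\gamma$.

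Let $G^*=(M,\bA^1,\bA^2)$. Two applications of (\ref{eq:step3}) give
\begin{align*}
H(\mathcal L'|G^*)&\le H(\mathcal L|G^*)+H(\mathcal L'|G^*,\mathcal L)\\
&\le ND(1+\E\theta_a)+(4m+26)ND/q.
\end{align*}
On the other hand, $\mathcal L'$ is a part of $\bZ$, and $I(\bZ;G^*)\le N(\Lambda+1+2m)\le ND/q$. Lemma \ref{lem:basic}(a) gives
\[
H(\mathcal L'|G^*)\ge ND(1+\E\theta_b)-ND/q.
\]
Comparing the two bounds,
\begin{equation}\label{eq:elink}
\E\,\epsilon_\gamma(\Xi)=\E\theta_b-\E\theta_a\le(4m+27)/q.
\end{equation}

By (\ref{eq:einput}), (\ref{eq:elink}) and (\ref{eq:q}), some $\xi$ satisfies $\sum_e\epsilon_e(\xi)+\sum_\gamma\epsilon_\gamma(\xi)\le\epsilon_0$. All terms are non-negative, so $F^\xi$ is an $\epsilon_0$-strategy.
\end{proof}

\subsection{Proof of Theorems \ref{thm:SR} and \ref{thm:HB}}

If the machine halts, Lemmas \ref{lem:wire} and \ref{lem:direct} show that the rates in Lemma \ref{lem:direct} are achievable. Suppose that it does not halt. We claim that these rates are not achievable even after each is increased by $\eta/3$.

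Assume otherwise, and take a code with slack $\epsilon$ in the rates and the distortions. Let $M$ be its first (or only) message. Let $\bC$ be the output of the Y-decoder after each invalid letter is replaced by a valid one. By Fano's inequality, both $H(\bB|M,\bZ)$ and the entropy of $\bC$ given the decoder's output are at most $N\delta$, where $\delta\to0$ as $\epsilon\to0$. Since $\bZ$ is a function of $\bB$,
\begin{equation}\label{eq:split}
H(M)=I(M;\bZ)+I(M;\bB|\bZ)+H(M|\bB)\ge I(M;\bZ)+H(M|\bB)+N(r-\delta).
\end{equation}

In the single-stage problem, (\ref{eq:split}) gives
\[
I(M;\bZ)+H(M|\bB)\le N(\Lambda+\eta/3+\epsilon+\delta).
\]
Also, $H(\bC|M,\bS)\le N\delta$, because $Y=S$.

In the two-stage problem, (\ref{eq:split}) gives
\[
I(M;\bZ)+H(M|\bB)\le N(\eta/3+\epsilon+\delta).
\]
Furthermore,
\begin{align*}
H(M,\bC)&\le N\big(r+H(S)+\Lambda+\eta/3+\epsilon+\delta\big),\\
H(M,\bS)&\ge H(\bS)+I(M;\bB)\ge N\big(H(S)+r-\delta\big),
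\end{align*}
and so $H(\bC|M,\bS)\le N(\Lambda+\eta/3+\epsilon+2\delta)$.

In both cases, (\ref{eq:hyp}) holds when $\epsilon$ is small enough. Lemma \ref{lem:conv} then contradicts Lemma \ref{lem:wire}, which proves the claim.

Finally, group $3q$ source letters into one, and let a distortion equal $1$ if it equals $1$ at any of the $3q$ letters. The new problems are elementary. The error-free codes of Lemma \ref{lem:direct} can be run in parallel. Conversely, a code for a new problem is a code for the old one, with no larger distortions and with the rates divided by $3q$. The gap $\eta/3$ thus becomes one bit, and the theorems hold with
\[
\rho_1=3qr,\qquad \rho_2=3q\big(r+H(S)+\Lambda\big),\qquad \rho=3q(r+\Lambda).
\]
Every step of the construction is effective. \qed

\section{Proofs for the Special Cases}\label{sec:spec}

\subsection{Proof of Theorem \ref{thm:det}}

The direct part is \cite[Theorem 5]{MM}. For the converse, let $C=\varphi(X)$ and $W_3=C$. The condition $W_2\div(X,W_1,V)\div W_3$ then holds automatically. Under (\ref{eq:markov}), any auxiliary $W$ satisfies $I(X;W|Y)=I(Z;W|Y)+I(X;W|Z)$. Hence, if $V$ determines $W_1$, $W_2$ determines $V$, and $W_4$ determines $(W_2,C)$, then (\ref{eq:R1}) and (\ref{eq:R2in}) become
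\begin{align}
R_1&\ge I(Z;W_1|Y)+I(X;W_2|Z),\label{eq:n1}\\
R_2&\ge I(Z;V|Y)+H(C|V,Y)-H(C|W_2,Z)+I(X;W_4|Z).\label{eq:n2}
\end{align}

Given a code with slack $\epsilon$, define
\begin{align*}
W_{1,i}&=(M_1,Y^{N\setminus i},Z^{i-1}),& V_i&=(W_{1,i},C_{i+1}^N),\\
W_{2,i}&=(V_i,Z_{i+1}^N),& W_{4,i}&=(W_{2,i},M_2,\bC).
\end{align*}
These RVs are nested as required, and $W_{4,i}\div X_i\div Z_i\div Y_i$. The $i$-th letters of the outputs of $g_{y,1}$, $g_{z,1}$ and $g_{z,2}$ are functions of $(Y_i,W_{1,i})$, $(Z_i,W_{2,i})$ and $(Z_i,W_{4,i})$, respectively.

For the first stage, since the source is memoryless,
\begin{align*}
N(R_1+\epsilon)&\ge I(\bZ;M_1|\bY)+I(\bX;M_1|\bY,\bZ)\\
&=\sum_i\big[I(Z_i;W_{1,i}|Y_i)+I(X_i;M_1,Y^{N\setminus i},Z^{N\setminus i},X_{i+1}^N|Y_i,Z_i)\big]\\
&\ge\sum_i\big[I(Z_i;W_{1,i}|Y_i)+I(X_i;W_{2,i}|Z_i)\big].
\end{align*}

For the second stage, Fano's inequality gives $H(\bC|M_1,M_2,\bY)\le N\delta$, where $\delta\to0$ as $\epsilon\to0$. Thus
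\begin{align}
N(R_2+\epsilon+\delta)&\ge I(\bX;M_1,M_2,\bC|\bY)\nonumber\\
&\ge I(\bZ;M_1,\bC|\bY)+I(\bX;M_1,M_2,\bC|\bY,\bZ).\label{eq:two}
\end{align}
The expansion used for the first stage shows that the last term is at least $\sum_iI(X_i;W_{4,i}|Z_i)$. The other term is
\[
I(\bZ;M_1,\bC|\bY)=H(\bZ|\bY)+\big[H(\bC|M_1,\bY)-H(\bZ|M_1,\bY)\big]-H(\bC|M_1,\bY,\bZ).
\]
Here $H(\bC|M_1,\bY,\bZ)=\sum_iH(C_i|W_{2,i},Z_i)$. To the bracket we apply the telescoping identity of \cite{CK}, which is also the tool of \cite{TOW}. It equals
\[
\sum_i\big[H(Z^{i-1},C_i^N|M_1,\bY)-H(Z^i,C_{i+1}^N|M_1,\bY)\big]
=\sum_i\big[H(C_i|V_i,Y_i)-H(Z_i|V_i,Y_i)\big].
\]
Substituting in (\ref{eq:two}),
\[
N(R_2+\epsilon+\delta)\ge\sum_i\big[I(Z_i;V_i|Y_i)+H(C_i|V_i,Y_i)-H(C_i|W_{2,i},Z_i)+I(X_i;W_{4,i}|Z_i)\big].
\]

Adjoining a uniform time index to the auxiliary RVs gives (\ref{eq:n1}), (\ref{eq:n2}) and the distortion constraints, up to terms that vanish with $\epsilon$. Now apply the support lemma \cite{CK} to $W_1,V,W_2,W_4$ in turn, with the rates in the form (\ref{eq:R1}), (\ref{eq:R2in}). Each application preserves the joint law of $X$ and the earlier auxiliary RVs, the two rate expressions, and the three remaining distortions. This brings the alphabets within the bounds of \cite{MM} and keeps $W_3=\varphi(X)$. Letting $\epsilon\to0$ and using compactness completes the proof. \qed

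\subsection{Proof of Theorem \ref{thm:ex}}

Let $(1,R_2)\in\calR^*(\mathbf 0)$, and write $\bar V=(W_1,V)$. Let $C$ be the second-stage output of the Y-decoder, which is a function of $(\bar V,W_3)$. Since $B$ is a function of $(\bar V,W_2,Z)$ and $H(B|Z)=1$, inequality (\ref{eq:R1}) gives
\[
1\ge I(X;\bar V,W_2|Z)=1+I(S;\bar V,W_2|B).
\]
Hence $S$ is independent of $(B,\bar V)$.

Given $(B,\bar V)$, draw $C^{(0)}$ and $C^{(1)}$ independently from the conditional laws of $C$ under $S=0$ and $S=1$. Under either requirement, they jointly determine $B$. Therefore
\[
H(B|\bar V)\le I(B;C^{(0)}|\bar V)+I(B;C^{(1)}|\bar V)=2I(B;C|\bar V,S).
\]
Since $C$ determines $S$, and $H(B|\bar V,Z)=\frac12H(B|\bar V)$, inequality (\ref{eq:R2in}) gives
\begin{align*}
R_2&\ge I(X;\bar V,C)+H(B|\bar V,Z)\\
&=I(B;\bar V)+1+I(B;C|\bar V,S)+\tfrac12H(B|\bar V)\ \ge\ H(B)+1=3.
\end{align*}

Under (I), Theorem \ref{thm:det} now shows that $(1,5/2)$ is not achievable. On the other hand, take $W_2=B$, $W_3=(S,B_S)$, and the other auxiliary RVs constant. The right sides of (\ref{eq:R1}) and (\ref{eq:R2out}) are then $1$ and $2+\frac12$, so this pair lies in the outer bound.

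Under (II), apply the inner bound to pairs of source letters $(B,S)$ and $(B',S')$. Take $W_1$ and $W_4$ constant, $W_2=(B,B')$, and
\[
V=(B_0\oplus B'_1,\ B_1\oplus B'_0).
\]
Let $W_3$ be the pair of outputs prescribed by (I), except that when $S=S'=1$ both outputs use the additional option of (II). Given $V$, the two reported bits determine each other unless $S=S'=0$, in which case they are independent. Hence
\[
H(W_3|V)=2+\tfrac34\cdot1+\tfrac14\cdot2=\tfrac{13}{4}.
\]
Also, $V$ and either of $B,B'$ determine the other, so $H(B,B'|V,Z,Z')=\frac14\cdot2$. The right sides of (\ref{eq:R1}) and (\ref{eq:R2in}) are thus $2$ and $2+\frac{13}{4}+\frac12=\frac{23}{4}$ per pair of letters. Therefore $(1,23/8)$ is achievable, and it lies outside $\calR^*(\mathbf 0)$ because $23/8<3$. \qed

\end{document}
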